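\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal C}
\newcommand{\err}{\mathfrak e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The second gap with constant $f_4$]{The Second Gap for Closed Minimal Hypersurfaces with Constant Scalar Curvature and Constant $f_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $M^n$ be a closed minimal hypersurface of $\mathbb S^{n+1}(1)$ whose second fundamental form $h$ has constant squared norm $S>n$. The second gap conjecture predicts that $S\ge 2n$. We prove it in all sufficiently large dimensions when $f_4=\tr h^4$ is constant, and more generally when the oscillation of $f_4/S^2$ is at most an absolute constant. For constant $f_4$ we also prove $S>2n-20$ in every dimension. The previous bound under this hypothesis was $5n/3$. No assumption is made on $\tr h^3$ or on embeddedness.

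\tableofcontents

\section{Introduction}

\subsection{Historical Background and Motivation}

Let $M^n$ be a closed minimally immersed hypersurface of $\mathbb S^{n+1}(1)$, with second fundamental form $h$. Put $S=|h|^2$ and $f_k=\tr h^k$. The scalar curvature is $n(n-1)-S$. Chern's conjecture asserts that the constant values of $S$ form a discrete set. In its strong form it asserts that $M$ is isoparametric whenever $S$ is constant.

By Simons \cite{S}, Chern--do Carmo--Kobayashi \cite{CdK} and Lawson \cite{L}, the only examples with $S\le n$ are the equators and the Clifford tori. The next known value is $2n$, attained by Cartan's hypersurfaces for $n=3,6,12,24$.

\begin{conjecture}[Second gap]\label{conj}
If $S$ is constant and $S>n$, then $S\ge 2n$.
\end{conjecture}

Peng and Terng \cite{PT} proved this for $n=3$, and obtained a positive gap for every $n$. We shall use the following improvement.

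\begin{theorem}[Suh--Yang \cite{SY}]\label{thSY}
If $n\ge4$ and $S>n$ is constant, then $S>10n/7$.
\end{theorem}

The constant $10/7$ was recently raised to $85/59$ by Chen \cite{Ch}, to $3/2$ by Cheng--Li--Wei--Yin \cite{CLWY}, and to $8/5$ by Li--Xu--Xu--Zhao \cite{LXXZ}. More is known when one further power sum is constant.

\begin{theorem}[Yang--Cheng \cite{YC}; see {\cite[Theorem 1.4]{DK}}]\label{thYC}
If $n\ge4$, $S>n$ is constant, and $f_3$ or $f_4$ is constant, then $S>5n/3$.
\end{theorem}

The first alternative has now been brought to its sharp form.

\begin{theorem}[Ge--Tan--Yan--Zhang \cite{GTYZ}, Guan \cite{G}]
Conjecture \ref{conj} holds if $f_3$ is constant.
\end{theorem}

The second alternative is intrinsic, since $|\mathrm{Ric}|^2=n(n-1)^2-2(n-1)S+f_4$. For $n=3$ it holds automatically, so it is the setting of the sharp theorem of Peng and Terng. For $n=4$ it says that the Gauss-Kronecker curvature is constant. In that case Deng--Kou \cite{DK} and Ge--Liu--Luo--Yan \cite{GLLY} proved that $M$ is isoparametric. Their arguments use the four-dimensional Gauss-Bonnet formula. To our knowledge, Theorem \ref{thYC} has remained the best result for constant $f_4$ when $n\ge5$.

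\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{main}
There are absolute constants $n_0$ and $\varepsilon_0>0$ with the following property. Let $M^n$, $n\ge4$, be a closed minimal hypersurface in $\mathbb S^{n+1}(1)$ with constant $S>n$.
\begin{enumerate}
\item If $f_4$ is constant, then $S>2n-20$.
\item If $n\ge n_0$ and $\max f_4-\min f_4\le\varepsilon_0S^2$, then $S>2n$.
\end{enumerate}
In particular, for constant $f_4$, Conjecture \ref{conj} holds in all but finitely many dimensions.
\end{theorem}

\begin{corollary}
Let $n\ge n_0$. A closed connected minimal hypersurface of $\mathbb S^{n+1}(1)$ with constant scalar curvature, constant $|\mathrm{Ric}|$ and $S\le2n$ is an equator or covers a Clifford torus.
\end{corollary}

We do not prove Conjecture \ref{conj} without a hypothesis on $f_4$, and we do not compute $n_0$. For $5\le n<n_0$ we obtain only (1), which improves Theorem \ref{thYC} when $n>60$.

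The difficulty is that $f_3$ may vary and change sign. This produces a term $|\nabla f_3|^2$ of unfavourable sign, which is absent in \cite{G}. We treat it with the vector field $3h(\nabla f_3)-\gamma f_3\nabla f_3$. If $f_4/S^2$ is not small, we choose $\gamma$ so that this field has positive divergence in a slab $\{|f_3|\le \mathrm{const}\}$ and points inward along its boundary. The slab is therefore empty, and the minimum principle for $|f_3|$ gives a contradiction. If $f_4/S^2$ is small, we control $\nabla f_3$ by three integral identities for a cubic polynomial in $h$.

Several ingredients are borrowed. The symmetrization of $\nabla^2h$ and its comparison with test tensors come from \cite{YC}. Lemma \ref{alg}(i) and the test tensor containing $\nabla h$ come from \cite{CLWY}. A Weitzenb\"ock formula for a cubic polynomial in $h$ was used for constant $f_3$ in \cite{G}. Cutting off a differential form with a boundary term of good sign goes back to \cite{AB}, and is also used in \cite{DK}.

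Section 2 collects the basic formulas. Sections 3 and 4 treat the cases $\max f_4\le S^2/144$ and $\max f_4\ge S^2/144$. Section 5 treats hypersurfaces on which $f_4/S^2$ is very small. Section 6 proves the Main Theorem, and Appendix A verifies two inequalities in one variable.

\section{Basic formulas for closed minimal hypersurfaces in $\mathbb S^{n+1}(1)$}

From now on $S$ is constant and $n<S\le2n$. After passing to a component and a double cover, $M$ is connected and has a global unit normal. We multiply the metric by $S$. Then $|h|^2=1$, and the ambient curvature is
\[
c=\frac1S=\frac{1-t}{n},\qquad\text{where}\quad t=\frac{S-n}{S}\in\Big(0,\frac12\Big].
\]
Put $\tau=t(1-2t)$, and note that $1-2t=(2n-S)c$. Pointwise computations are made in a frame with $h_{ij}=\lambda_i\delta_{ij}$. Set
\[
\phi=f_3,\qquad F=\phi^2,\qquad f=f_4-F,\qquad b=h^2-\phi h,\qquad x=\max_M\sqrt{f_4}.
\]
Then $|b|^2=f$, $\ip bh=0$, $\tr b=1$, $\lambda_i^2\le x\le1$ and $f_4\ge1/n$.

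Let $T=\nabla h$, and let $U$ be the full symmetrization of $\nabla^2h$. For symmetric $2$-tensors write $U(Y,Z)=\sum U_{ijkl}Y_{ij}Z_{kl}$. Put
\[
Q_{kl}=\sum_{i,j}T_{ijk}T_{ijl},\qquad v=\tfrac13\nabla\phi,\qquad\text{so that}\quad v_k=\sum_i\lambda_i^2T_{iik}.
\]
For a function $w$ of $(\lambda_i,\lambda_j,\lambda_k)$, let $[w]=\sum_{i,j,k}w\,T_{ijk}^2$. By the Codazzi equation this depends only on the symmetrization of $w$. With $\sigma=\lambda_i+\lambda_j+\lambda_k$, define
\[
\C=\tfrac13[\sigma],\qquad N_s=\tfrac13[(\sigma-s)^2],\qquad N=N_0,\qquad D=[\lambda_i^2-2\lambda_i\lambda_j].
\]

We have $\sum_iT_{iik}=\sum_i\lambda_iT_{iik}=0$. Simons' equation gives $\Delta h=-th$ and $|T|^2=t$. The Ricci identity gives $h_{iikk}-h_{kkii}=(\lambda_i-\lambda_k)(c+\lambda_i\lambda_k)$. Together with $\nabla^2|h|^2=0$, it yields
\begin{equation}\label{box}
\sum_{k,l}h_{kl}\nabla_k\nabla_lh=b-cI-Q.
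\end{equation}
The standard trace identities are
\begin{equation}\label{tr}
\dv v=2\C-t\phi,\qquad \dv(hv)=f-c-D,\qquad \Delta f_4=5N+3D-4tf_4.
\end{equation}
The first and third are the formulas for $\Delta f_3$ and $\Delta f_4$ in \cite{PT}. For the second, use $\dv h=0$ and \eqref{box} to get $\dv(hv)=\ip{h^2}{b-cI-Q}+2[\lambda_i\lambda_j]$.

Differentiating $|h|^2$ and $|T|^2$ gives the following formulas; see \cite[Section 3]{CLWY} or \cite[Section 2]{LXXZ}:
\begin{gather}
|U|^2=-\tau+3D-\tfrac32f+\tfrac32(1-t)c,\label{U1}\\
U(h,Z)=\big\langle \tfrac12b-\tfrac c2I-Q,\ Z\big\rangle,\qquad \sum_{i,j,k}T_{ijk}U_{ijkl}=-\tfrac32\lambda_lv_l.\label{U2}
\end{gather}
Since $[\lambda_i^2]=(N+D)/2$, it follows that
\begin{equation}\label{U3}
U(h,h)=-\C,\qquad 6U(h,b)=3f-3N-3D+6\phi\C-3c.
\end{equation}
For a symmetric $2$-tensor $Z$, put $\|Z\|^2=|Z|^2+\ip hZ^2+4|hZ|^2$.

\begin{lemma}\label{alg}
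At every point of $M$:
\begin{enumerate}
\item[(i)] $N_s\ge4\sum_kv_k^2/(1+2\lambda_k^2)$ for every real $s$;
\item[(ii)] $\ip vw^2\le f\,Q(w,w)$ for every vector $w$;
\item[(iii)] $2f+F\le1$;
\item[(iv)] $|hZ|^2\le x|Z|^2$, and $2|hZ|^2\le|Z|^2+\ip hZ^2$ if $Z$ is diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $2v_k=\sum_i\lambda_i(2\lambda_i+\lambda_k-s)T_{iik}$. Apply the Cauchy--Schwarz inequality with weight $1/3$ on the term $i=k$, and sum over $k$. For (ii), use $\ip vw=\sum b_{ij}T_{ijk}w_k$. Item (iii), which appears in \cite{Ch,G}, follows from
\[
1-2f_4+\phi^2=\sum_{i<j}\lambda_i^2\lambda_j^2(\lambda_i+\lambda_j)^2+6\sum_{i<j<k}\lambda_i^2\lambda_j^2\lambda_k^2.
\]
The first part of (iv) is clear. For the second, expand $\sum_{i<j}(\lambda_iZ_{jj}+\lambda_jZ_{ii})^2\ge0$.
\end{proof}

\begin{lemma}\label{test}
For every symmetric $Z$ we have $|U|^2-6U(h,Z)\ge-\frac32\|Z\|^2$. If $Z=\theta b-\eta\phi h$, then $\frac92(1+\theta)^2|hv|^2$ may be added to the right-hand side.
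\end{lemma}
\begin{proof}
Let $\odot$ denote the average of a tensor product over all permutations of the indices. Then $|3h\odot Z|^2=\frac32\|Z\|^2$, and the first claim is $|U-3h\odot Z|^2\ge0$.

For the second claim put $w=hv$. We have $\ip U{T\odot w}=-\frac32|w|^2$ by \eqref{U2}, and
\[
\ip{3h\odot Z}{T\odot w}=\tfrac32\theta|w|^2,\qquad |T\odot w|^2\le t|w|^2\le\tfrac12|w|^2.
\]
Now expand $|U-3h\odot Z+3(1+\theta)T\odot w|^2\ge0$.
\end{proof}

\begin{lemma}\label{osc}
If $\max f_4-\min f_4\le\varepsilon$, then $|\Delta f_4|\le C\sqrt\varepsilon$, where $C$ does not depend on $n$.
\end{lemma}
\begin{proof}
The norms of $h$, $T$ and $\Delta h$ are at most $1$. The Peng--Terng identity $|\nabla T|^2=-\tau-3ct+3D$ bounds $|\nabla T|$ independently of $n$. Commuting derivatives expresses $\Delta T$ as a bounded multiple of $T$ plus a fixed number of contractions of $h\otimes h\otimes T$; here we use $nc\le1$ and $\tr h=0$. So $|\Delta T|$ is bounded in the same way.

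The functions $N$, $D$ and $f_4$ are contractions of $h$ and $T$ in which no factor is traced with itself. Hence \eqref{tr} gives $|\Delta^2f_4|\le C'$ with $C'$ absolute. For the heat semigroup we then have
\[
|e^{s\Delta}f_4-f_4|\le\varepsilon,\qquad |e^{s\Delta}f_4-f_4-s\Delta f_4|\le C's^2.
\]
Take $s=\sqrt\varepsilon$.
\end{proof}

The two parts of the Main Theorem lead to the following hypotheses, which we treat together:
\begin{itemize}
\item[(H1)] $f_4$ is constant, $t\ge3/8$ and $1-2t\ge20c$;
\item[(H2)] $\max f_4-\min f_4\le\varepsilon\le1$ and $3/10\le t\le1/2$.
\end{itemize}
The symbol $\err$ denotes $0$ under (H1). Under (H2) it denotes $C(n^{-1}+\sqrt\varepsilon)$, with an absolute constant $C$ that may change from line to line.

For a constant $\gamma>0$, define the vector field
\[
X=3hv-\gamma\phi v.
\]
Given constants $\mu>0$ and $\theta,\eta\ge0$, put $Z_0=\theta b-\eta\phi h$ and $\gamma'=\gamma-3\mu(\theta+\eta)$, and let
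\[
a=5+5\mu+2\mu\theta,\qquad c_1=1-\frac\mu2+\mu\theta,\qquad c_2=\frac\gamma2-2-2\mu(1+\theta)-\frac{\gamma'^2}{6a}.
\]

\begin{lemma}\label{key}
With $s=\gamma'\phi/a$ we have
\begin{equation}\label{keyeq}
\dv X=\mu\big(|U|^2-6U(h,Z_0)\big)+aN_s-3\gamma|v|^2+c_1f+c_2F+\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R={}&(1-2t)\big(\mu t-c_2F+2(1+\mu+\mu\theta)f\big)\\
&-c\big(3+\tfrac32\mu(1-t)+3\mu\theta\big)-(1+\mu+\mu\theta)\Delta f_4.
\end{align*}
\end{lemma}
\begin{proof}
Use the last identity of \eqref{tr} to eliminate $D$ from \eqref{tr}, \eqref{U1} and \eqref{U3}. This gives
\begin{align*}
\dv X&=5N+(3-4t)f-4tF-3c-\Delta f_4+\gamma(tF-2\phi\C-3|v|^2),\\
|U|^2&=-5N+(4t-\tfrac32)f+4tF-\tau+\tfrac32(1-t)c+\Delta f_4,\\
6U(h,b)&=2N+(3-4t)f-4tF+6\phi\C-3c-\Delta f_4.
\end{align*}
Combine these with $U(h,h)=-\C$ and with $aN-2\gamma'\phi\C=aN_s-t\gamma'^2F/(3a)$.
\end{proof}

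We shall use three sets of parameters.
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c|c|c|c|c}
&\text{range of }x&\mu&\theta&\eta&\gamma&a&c_1\\\hline
\mathrm O&(0,\frac1{12}]&\frac45&\frac34&\frac14&18&10.2&1.2\\
\mathrm I&[\frac1{12},\frac3{10}]&\frac32&\frac15&\frac3{20}&\frac{17.46}{1+2x}+3.24x&13.1&0.55\\
\mathrm{II}&[\frac3{10},1]&\frac65&\frac1{12}&0&\frac{14.9}{1+2x}+2.1x&11.2&0.5
\end{array}
\]
In case O we have $0.223<c_2<0.224$ and $F\le1/144$. In cases I and II we have $7<\gamma<15.3$ and $c_2<0$. For $t\ge3/8$, all three cases therefore satisfy
\[
20(\mu t-c_2F)\ge3+\tfrac32\mu(1-t)+3\mu\theta.
\]
(In case O the left side exceeds $5.9$ and the right side is at most $5.55$.) For $t\ge3/10$ we still have $\mu t\ge c_2F$. With Lemma \ref{osc}, this shows that under either hypothesis
\begin{equation}\label{R}
\mathcal R\ge-\err.
\end{equation}

\section{Small $f_4$ everywhere}

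\begin{theorem}\label{th3}
Assume (H1) or (H2), and $x\le1/12$. Then $\min_Mf_4\le\err$.
\end{theorem}
\begin{proof}
We use the parameters O.

\textbf{Step 1: the test tensor.} At a given point choose a unit vector $\nu$ with $v=|v|\nu$. Put $Y=4f\,\nu\otimes\nu$ and $Z=Z_0-Y$. By \eqref{U2} and Lemma \ref{alg}(ii),
\[
-6U(h,Y)\ge24|v|^2-12f\,b(\nu,\nu).
\]
By Lemma \ref{alg}(iv), $\|Z\|^2\le\frac43|Z|^2+\ip hZ^2$. Expanding, and using $h(\nu,\nu)^2\le x\le\frac1{12}$, we get
\[
\tfrac32\|Z\|^2\le\tfrac98f+\tfrac7{32}F-12f\,b(\nu,\nu)+34f^2+7\sqrt x\,|\phi|f.
\]
The terms containing $b(\nu,\nu)$ cancel when we apply Lemma \ref{test} to $Z$. Thus
\[
\mu\big(|U|^2-6U(h,Z_0)\big)\ge19.2|v|^2-0.175F-\big(0.9+27.2f+1.62|\phi|\big)f.
\]
Since $f\le\frac1{144}-F$, we have
\[
27.2f+1.62|\phi|\le\frac{27.2}{144}+\frac{1.62^2}{4\cdot27.2}<0.22.
\]

\textbf{Step 2: integration.} Lemma \ref{alg}(i) gives $aN_s\ge10.2\cdot\frac{24}7|v|^2\ge34.8|v|^2$. Since $19.2+34.8=54=3\gamma$, the gradient terms in \eqref{keyeq} have nonnegative sum. By \eqref{R},
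\[
\dv X\ge0.08f+0.048F-\err\ge\tfrac1{25}f_4-\err.
\]
The integral of the left-hand side is zero, and the theorem follows.
\end{proof}

\section{Large $f_4$ at one point}

\begin{theorem}\label{th4}
Assume (H1), or assume (H2) with $n^{-1}+\sqrt\varepsilon$ smaller than a suitable absolute constant. Then $x<1/12$.
\end{theorem}

Suppose throughout this section that $x\ge1/12$, and use the parameters I or II according to the value of $x$. We first show that $\phi$ stays away from zero, and then examine a minimum point of $|\phi|$.

\subsection{The cubic trace stays away from zero}

\begin{lemma}\label{slab}
$F>9x/\gamma^2$ everywhere on $M$.
\end{lemma}
\begin{proof}
\textbf{Step 1: the gradient terms.} We apply the second part of Lemma \ref{test} to $Z_0$. By Lemma \ref{alg}(i),
\[
aN_s+\tfrac92\mu(1+\theta)^2|hv|^2\ge3\sum_k\Big(\frac{4a/3}{1+2\lambda_k^2}+\frac32\mu(1+\theta)^2\lambda_k^2\Big)v_k^2.
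\]
The bracket is at least the formula for $\gamma$ evaluated at $\lambda_k^2$ in place of $x$. That formula is decreasing on $[0,x]$, so the right side is at least $3\gamma|v|^2$. Hence
\[
\dv X\ge c_1f+c_2F-\tfrac32\mu\|Z_0\|^2-\err.
\]

\textbf{Step 2: the divergence in the slab.} Lemma \ref{alg}(iv) gives $\|Z_0\|^2\le(1+4x)\theta^2f+(2+4x)\eta^2F$ in case I, and $\|Z_0\|^2\le3\theta^2f$ in case II. Thus $\dv X\ge c_ff+c_FF-\err$, where
\begin{align*}
\mathrm I:&\quad c_f=0.46-0.36x,&c_F&=\frac\gamma2-5.6-\frac{(\gamma-1.575)^2}{78.6}-0.050625(2+4x);\\
\mathrm{II}:&\quad c_f=0.4625,&c_F&=\frac\gamma2-4.6-\frac{(\gamma-0.3)^2}{67.2}.
\end{align*}
Here $c_f>0>c_F$, and $f+F=f_4\ge x^2-\err$. On the set $\Omega=\{F\le9x/\gamma^2\}$ we obtain
\begin{equation}\label{Phi}
\dv X\ge\frac{x}{\gamma^2}\,\Phi(x)-\err,\qquad \Phi(x):=c_f(\gamma^2x-9)+9c_F.
\end{equation}
Appendix A shows that $\Phi$ is bounded below by a positive absolute constant. Therefore $\dv X>0$ on $\Omega$.

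\textbf{Step 3: the cut-off.} Suppose that $\Omega\ne\emptyset$. Choose a smooth nonincreasing function $\chi\ge0$ equal to $1$ on $[0,9x/\gamma^2]$. Let it vanish so soon afterwards that $\dv X>0$ on the support of $\chi(F)$. Where $\chi'(F)\ne0$ we have $\gamma|\phi|\ge3\sqrt x\ge3|\lambda_k|$ for all $k$, so that
\[
\ip X{\nabla F}=6\big(3\phi\,h(v,v)-\gamma F|v|^2\big)\le0.
\]
Consequently
\[
0<\int_M\chi(F)\dv X=-\int_M\chi'(F)\ip X{\nabla F}\le0,
\]
a contradiction.
\end{proof}

\subsection{A minimum point of the cubic trace}

We need a sharper bound for one test tensor.

\begin{lemma}\label{norm}
Let $Z=b-\frac3{10}\phi h$ and $F>0$. Put $k=1$ if $f\le F/8$, and $k=\frac52$ otherwise. Then
\[
\tfrac38\|Z\|^2\le(k-1.2)f+\frac{3-k}8F-\frac F{200}.
\]
\end{lemma}
\begin{proof}
Write $b_i=\lambda_i^2-\phi\lambda_i$. By Lemma \ref{alg}(iv), $\ell:=\sum\lambda_i^2b_i^2\le f/2$. Also
\[
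\phi\sum\lambda_i^3b_i=\ell-\sum b_i^3+Ff\ge\ell-f^{3/2}+Ff.
\]
Since $|hZ|^2=\ell-0.6\phi\sum\lambda_i^3b_i+0.09F(f+F)$, we obtain
\[
\|Z\|^2\le f\big(1.8+2.4\sqrt f-2.04F\big)+0.18F+0.36F^2.
\]
Put $\rho=f/F$ and $H=\|Z\|^2/F$. Using $2.4\sqrt f\le0.38+3.8f$, we find
\[
H\le0.18+2.18\rho+F\,(0.36-2.04\rho+3.8\rho^2).
\]
The last quadratic is positive, and $F\le1/(1+2\rho)$ by Lemma \ref{alg}(iii).

\emph{The range $\rho\le1/8$.} Here $F\le1-1.6\rho$, so $H\le0.54-0.436\rho+7.064\rho^2-6.08\rho^3$. This cubic is convex on $[0,\frac18]$, and its endpoint values give $H\le0.585$. Hence $\frac38H\le0.22\le0.245-0.2\rho$, as required.

\emph{The range $1/8<\rho\le5/6$.} Here $F\le0.8$, so $H\le0.468+0.548\rho+3.04\rho^2$. The claim reads $\frac38H\le1.3\rho+0.0575$. It follows from $1.14\rho^2-1.0945\rho+0.118\le0$, which holds at both endpoints.

\emph{The range $\rho\ge5/6$.} Lemma \ref{alg}(iv) gives $H\le3\rho+0.54$, and so $\frac38H\le1.3\rho+0.0575$.
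\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By Lemma \ref{slab}, after reversing the normal if necessary, $\phi>3\sqrt x/\gamma$ on $M$. In particular $F>0.003$. We work at a minimum point of $\phi$, where $\nabla v$ is positive semidefinite. Put
\[
\delta=\phi\dv v\ge0,\qquad \Lambda=3\dv(hv)=3\ip h{\nabla v},\qquad \omega=3c+\Delta f_4.
\]
Then
\begin{equation}\label{ell}
|\Lambda|\le3\sqrt x\,\dv v\le\gamma\delta\le15.3\,\delta.
\end{equation}
By \eqref{tr},
\[
2\phi\C=tF+\delta,\qquad 5N=\Lambda-(3-4t)f+4tF+\omega.
\]
The inequality $N_{3\phi/2}\ge0$ reads $N\ge\frac34tF+\frac32\delta$. Since $3-4t\ge1$, it gives
\begin{equation}\label{low}
\Lambda-7.5\delta\ge f-\tfrac14tF-\omega.
\end{equation}

Let $Z$ and $k$ be as in Lemma \ref{norm}. From \eqref{U1} and \eqref{U3},
\begin{align*}
|U|^2&=-\tau+\tfrac32f-\Lambda-\tfrac32(1+t)c,\\
6U(h,Z)&=\Lambda-3N+7.8\phi\C=0.4\Lambda+0.6(3-4t)f+1.5tF+3.9\delta-0.6\omega.
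\end{align*}
Lemma \ref{test}, applied to $Z/2$, now yields
\[
\tfrac38\|Z\|^2\ge1.2\Lambda+1.95\delta+\tau+\tfrac34tF-1.2f+\tfrac32(1+t)c-0.3\omega.
\]
For both values of $k$, \eqref{ell} implies $1.2\Lambda+1.95\delta\ge k(\Lambda-7.5\delta)$. Using \eqref{low}, we arrive at
\[
\tfrac38\|Z\|^2\ge(k-1.2)f+\frac{3-k}8F+\mathcal R',
\]
where
\[
\mathcal R'=(1-2t)\Big(t-\frac{3-k}8F\Big)+\tfrac32(1+t)c-(k+0.3)\omega.
\]

We claim that $\mathcal R'\ge-\err$. Under (H2) this follows from $t\ge1/4$ and Lemma \ref{osc}. Under (H1) we have $\omega=3c$. If $k=1$, then $\mathcal R'/c\ge2.5+2.06-3.9>0$. If $k=\frac52$, then $F\le0.8$ and $\mathcal R'/c\ge6.5+2.06-8.4>0$.

Comparison with Lemma \ref{norm} gives $F/200\le\err$. This contradicts $F>0.003$.
\end{proof}

\section{Very small $f_4$ everywhere}

The estimates above lose terms of order $1/n$, which matter when $f_4$ is itself of that order. In this section we keep those terms exactly. No assumption is made on the oscillation of $f_4$.

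\begin{theorem}\label{th5}
There is an absolute constant $x_0>0$ such that $3/10\le t\le1/2$ implies $x>x_0$.
\end{theorem}

Assume that $3/10\le t\le1/2$ and that $x$ is small. The symbols $\lesssim$ and $O(\cdot)$ involve absolute constants only. Put
\[
\beta=\frac{1+t}n,\qquad p(\lambda)=\lambda^3-\beta\lambda,\qquad \Theta=p(h),\qquad \mathcal E=\int_M(N+F+\tau).
\]
We have $\beta\lesssim x$, $F\le x$ and $|h^2|\le x$. By \eqref{U1}, $|U|^2\lesssim x$. So \eqref{U2} shows that the eigenvalues of $Q$ are $O(\sqrt x)$.

\begin{lemma}\label{cubic}
$\displaystyle\int_M\big(|\Theta|^2+|v|^2\big)\lesssim\sqrt x\,\mathcal E$.
\end{lemma}
\begin{proof}
\textbf{Step 1: two families of identities.} For a polynomial $q$, let $q_{ij}$ be its divided difference at $\lambda_i,\lambda_j$. Then $\nabla_k(q(h))_{ij}=q_{ij}T_{ijk}$. Pair $q(h)$ with $\Delta h=-th$ and with \eqref{box}, and integrate by parts:
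\begin{equation}\label{ibp}
t\int\ip h{q(h)}=\int[q_{ij}],\qquad \int\ip{b-cI-Q}{q(h)}=-\int[\lambda_kq_{ij}].
\end{equation}

Let $\sigma,e_2,e_3$ be the elementary symmetric functions of $\lambda_i,\lambda_j,\lambda_k$, and put $u=-e_2-\beta=O(x)$. Then
\[
p(\lambda)\equiv\sigma\lambda^2+u\lambda+e_3\pmod{(\lambda-\lambda_i)(\lambda-\lambda_j)(\lambda-\lambda_k)}.
\]
Multiples of this modulus contribute neither to $q(\lambda_i)$ nor to $q_{ij}$. In particular, $p_{ij}=u+\sigma(\lambda_i+\lambda_j)$.

Averaging over the three indices gives the following, where $\sim$ denotes equality of averages up to $O(|\sigma e_3|+x\sigma^2)$:
\begin{align*}
q=(\lambda^2-\beta)p:&\qquad q_{ij}\sim u^2;\\
q=\lambda p:&\qquad q(\lambda_i)\sim\tfrac23(u^2+\beta u),\qquad \lambda_kq_{ij}\sim-\tfrac23(u^2+\beta u).
\end{align*}
Put $\mathcal G=\int([|\sigma e_3|]+xN)$. Apply the first identity in \eqref{ibp} to $p$ and to $(\lambda^2-\beta)p$, and the second to $\lambda p$. Since $\beta-c=2t/n$, we obtain
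\begin{align}
t\int\ip h\Theta&=\int[u]+2\int N,\label{i1}\\
t\int|\Theta|^2&=\int[u^2]+O(\mathcal G),\label{i2}\\
\int\Big(|\Theta|^2+\frac{2t}n\ip h\Theta-\phi\ip{h^2}\Theta\Big)&=\frac43\int[u^2+\beta u]+O(\mathcal G).\label{i3}
\end{align}

\textbf{Step 2: the bound for $\Theta$.} Substitute \eqref{i1} and \eqref{i2} into \eqref{i3}. Since $\frac{2t}n-\frac43\beta t=\frac{2\tau}{3n}$, this gives
\[
\Big(1-\frac{4t}3\Big)\int|\Theta|^2=\int\phi\ip{h^2}\Theta-\frac{2\tau}{3n}\int\ip h\Theta+O(\mathcal G).
\]
The number $e_3$ differs from the average of $p(\lambda_i),p(\lambda_j),p(\lambda_k)$ by $O(x|\sigma|)$. Moreover,
\[
[p(\lambda_i)^2]=\ip Q{\Theta^2}\lesssim\sqrt x\,|\Theta|^2.
\]
Hence $\mathcal G\lesssim\int(x^{1/4}\sqrt N\,|\Theta|+xN)$. Also $|\phi\ip{h^2}\Theta|\le x|\phi||\Theta|$ and $|\ip h\Theta|\lesssim1$. As $1-\frac{4t}3\ge\frac13$, Young's inequality gives $\int|\Theta|^2\lesssim\sqrt x\,\mathcal E$. By \eqref{i2}, the same bound holds for $\int[u^2]$.

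\textbf{Step 3: the bound for $v$.} The Codazzi equation gives $\dv\Theta=v$. By the Ricci identity,
\[
\int|v|^2=\int\sum_{i,j,k}\nabla_k\Theta_{ij}\nabla_j\Theta_{ik}+\int\sum_{i<j}(c+\lambda_i\lambda_j)\big(p(\lambda_i)-p(\lambda_j)\big)^2.
\]
The first integrand is at most $|\nabla\Theta|^2=[p_{ij}^2]\lesssim[u^2]+xN$. The second equals
\[
nc|\Theta|^2-c(\tr\Theta)^2-\ip h\Theta^2\le|\Theta|^2.
\]
Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Let $Z=b-\beta I$ and $W=U-3h\odot Z$. Then $\ip hZ=0$ and $hZ=\Theta-\phi h^2$. By Lemma \ref{cubic},
\begin{equation}\label{hZ}
\int|hZ|^2\lesssim\sqrt x\,\mathcal E.
\end{equation}
From \eqref{U1}--\eqref{U3} and $U(h,I)=-t/2$, we compute
\[
|W|^2=-\tau+6D-3f+3N-6\phi\C+\frac{3-9t}n+6|hZ|^2.
\]
Put $P=f-\frac1n=|b-\frac1nI|^2\ge0$. Integrating \eqref{tr} gives
\begin{gather*}
\int D=\int\Big(P+\frac tn\Big),\qquad \int\Big(5N+(3-4t)P-4tF-\frac tn\Big)=0,\\
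2\int\phi\C=\int\big(tF-3|v|^2\big).
\end{gather*}
Put $N'=N_{3\phi/2}=N-3\phi\C+\frac34tF\ge0$. The preceding identities combine to
\begin{equation}\label{final}
\int\big(|W|^2+\tau+6(1-2t)P+12N'\big)=\int\big(6|hZ|^2+63|v|^2\big)\lesssim\sqrt x\,\mathcal E.
\end{equation}

Next, $W(h,h)=-\C-2\ip{h^2}{hZ}$. So \eqref{hZ} and \eqref{final} give $\int\C^2\lesssim\sqrt x\,\mathcal E$. From $t\int F=\int(2\phi\C+3|v|^2)$ and $t\ge3/10$ we deduce $\int F\lesssim\sqrt x\,\mathcal E$. Finally,
\[
\int N=\int\big(N'+\tfrac34tF-\tfrac92|v|^2\big)\lesssim\sqrt x\,\mathcal E.
\]
Together with the bound for $\tau$ in \eqref{final}, this shows that $\mathcal E\lesssim\sqrt x\,\mathcal E$.

If $x\le x_0$ with $x_0$ small enough, then $\mathcal E=0$. Thus $\tau=0$, and $\Theta=0$ by Lemma \ref{cubic}. So $S=2n$, and $M$ is isoparametric with at most three distinct principal curvatures. There must be exactly three, because $S>n$. Cartan's theorem \cite{C} then gives $n\le24$. On the other hand $n\ge x^{-2}$, which is a contradiction once $x_0\le1/5$.
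\end{proof}

\section{Proof of The Main Theorem}

\subsection*{Part (1)}
Suppose that $f_4$ is constant and $n<S\le2n-20$. Then $1-2t\ge20c$. We also have $t\ge3/8$, by Theorem \ref{thYC} or by \cite{LXXZ}. So (H1) holds and $\err=0$. Theorem \ref{th4} gives $x<1/12$, and Theorem \ref{th3} then gives $f_4\le0$. This contradicts $f_4\ge1/n$.

\subsection*{Part (2)}
Suppose that $n<S\le2n$, $n\ge n_0$, and the oscillation of $f_4/S^2$ is at most $\varepsilon_0$. By Theorem \ref{thSY}, (H2) holds with $\varepsilon=\varepsilon_0$. If $n_0^{-1}+\sqrt{\varepsilon_0}$ is small enough, Theorem \ref{th4} gives $x<1/12$. Theorem \ref{th3} then gives
\[
x^2\le\min f_4+\varepsilon_0\le C\big(n_0^{-1}+\sqrt{\varepsilon_0}\big).
\]
Choose $n_0$ and $\varepsilon_0$ so that the right-hand side is at most $x_0^2$. This contradicts Theorem \ref{th5}. \qed

\appendix
\section{The positivity of $\Phi$ in \eqref{Phi}}

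All decimals below are exact, or are rounded in the direction that preserves the inequality.

\subsection{The interval $1/12\le x\le3/10$}
From the formulas for $c_f$ and $c_F$,
\[
\Phi\ge(0.46x-0.36x^2-0.1146)\gamma^2+4.86\gamma-55.74+1.41x.
\]
Substituting $(1+2x)\gamma=17.46+3.24x+6.48x^2$, we get
\begin{align*}
(1+2x)^2\Phi&\ge-5.83+91.1x-239.2x^2+132x^3-70.8x^4+4.1x^5-15.2x^6\\
&\ge-5.83+91.1x-239.2x^2+110x^3.
\end{align*}
The last cubic is concave on the interval. It exceeds $0.16$ at $x=1/12$ and $2.9$ at $x=3/10$. Hence $\Phi>0.06$.

\subsection{The interval $3/10\le x\le1$}
In this case
\[
\Phi\ge(0.4625x-0.134)\gamma^2+4.58\gamma-45.58.
\]
Put $w=2x-1\in[-0.4,1]$, so that $(2+w)\gamma=17+3.15w+1.05w^2$. Expanding exactly gives
\begin{align*}
(2+w)^2\Phi\ge{}&(1.50525+1.640725\,w)+w^2(7.668663125+16.002511875\,w)\\
&+w^4(1.636936875+0.254953125\,w).
\end{align*}
For $w\ge-0.4$, the first bracket exceeds $0.84$ and the other two are positive. Hence $\Phi>0.09$.

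\begin{thebibliography}{GTYZ}

\bibitem[AB]{AB} S. de Almeida and F. Brito, \emph{Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. 61 (1990), 195--206.

\bibitem[C]{C} E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.

\bibitem[Ch]{Ch} R. Chen, \emph{An improved second pinching theorem for minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2609.17586.

\bibitem[CLWY]{CLWY} Q.-M. Cheng, F. Li, G. Wei and J. Yin, \emph{An improved result on Chern conjecture}, arXiv:2610.05276.

\bibitem[CdK]{CdK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem[DK]{DK} Q. Deng and Y. Kou, \emph{Closed minimal hypersurfaces in $\mathbb S^5(1)$ with constant scalar and Gauss-Kronecker curvatures}, arXiv:2607.06588.

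\bibitem[GLLY]{GLLY} J. Ge, T. Liu, K. Luo and W. Yan, \emph{Rigidity of closed minimal hypersurfaces in $\mathbb S^5$}, arXiv:2606.29246.

\bibitem[GTYZ]{GTYZ} Ge, Tan, Yan and Zhang, preprint on the second gap with constant cubic trace, as reported in \cite{LXXZ}.

\bibitem[G]{G} S. Guan, \emph{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852.

\bibitem[L]{L} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969), 187--197.

\bibitem[LXXZ]{LXXZ} J. Li, H. Xu, Z. Xu and E. Zhao, \emph{On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2611.40480.

\bibitem[PT]{PT} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, Ann. of Math. Stud. 103 (1983), 177--198.

\bibitem[S]{S} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

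\bibitem[SY]{SY} Y. J. Suh and H. Y. Yang, \emph{The scalar curvature of minimal hypersurfaces in a unit sphere}, Commun. Contemp. Math. 9 (2007), 183--200.

\bibitem[YC]{YC} H. Yang and Q.-M. Cheng, \emph{Chern's conjecture on minimal hypersurfaces}, Math. Z. 227 (1998), 377--390.

\end{thebibliography}

\end{document}
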